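\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\ii}{\mathrm i}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Var}{\operatorname{Var}}

\title{The exact asymptotic law of the maximal winding angle of black arms for critical planar percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For critical site percolation on the triangular lattice, let $\theta_n$ be the largest winding angle of a black arm crossing the annulus $A(\ell,n)$. Given that an arm exists, we prove that $\theta_n$ is asymptotically normal, with mean $(1/\sqrt3+o(1))\log n$ and variance $(32/9+o(1))\log n$. We also solve the problem given two disjoint black arms. In both cases we compute the growth exponent of $E[e^{\lambda\theta_n}]$ for every real $\lambda$. This yields two new families of exact exponents, each given by an elementary equation, which contain $5/48$ and the backbone exponent at $\lambda=0$.
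\end{abstract}

\noindent\textbf{Keywords:} critical percolation; winding angle; monochromatic arms; backbone; central limit theorem; SLE.

\noindent\textbf{AMS MSC:} 60K35; 60J67; 82B43.

\section{Introduction}

In site percolation on the triangular lattice, the sites are colored black or white independently, and the model is critical when each color has probability $1/2$. Much of the critical geometry is described by arm events, which ask for disjoint paths of prescribed colors across an annulus. The one-arm exponent is $5/48$ \cite{LSW1}, and the exponent for $k\ge2$ arms, not all of one color, is $(k^2-1)/12$ \cite{SW}. The exponent for two black arms, called the backbone exponent, was found by Nolin, Qian, Sun and Zhuang \cite{NQSZ} using Liouville quantum gravity. Miller and Werner \cite{MW} have recently outlined a derivation of it from an explicit SLE martingale, and Cai \cite{Cai} has given spectral characterizations for more black arms.

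This paper is about the winding of the arms. When both colors are present, all arms wind by essentially the same angle. Yao proved a central limit theorem for this angle when the colors alternate \cite{Y1}, and showed that for two arms its variance is $(3/2+o(1))\log n$ \cite{Y2}, as predicted in \cite{WW}. Black arms alone behave differently. Beffara and Nolin \cite{BN} showed that their winding angles then spread over an interval of length of order $\log n$, and used this freedom to separate the monochromatic exponents from the polychromatic ones. For the endpoint of the interval in the one-arm case, it is stated in \cite{Y1}, with the proof left to the reader, that the mean and variance are of order $\log n$ and that a central limit theorem holds. To our knowledge, the constants have not been computed or predicted. We compute them, together with the whole large deviation function, for one and for two arms.

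Let $P$ be critical percolation on $\{x+ye^{\ii\pi/3}:x,y\in\mathbb Z\}$. We identify sites with hexagons. A \emph{walk} is a sequence of neighboring sites, and a \emph{path} is a walk without repetition. Let $B(r)$ be the closed disc of radius $r$ about $0$, and let $A(r,R):=B(R)\setminus B(r)$. A \emph{crossing} of $A(r,R)$ is a walk in it from the outer to the inner boundary. An \textbf{arm} is a crossing which is a black path. Let $\cA_j(r,R)$ be the event that there are $j$ disjoint arms. The \textbf{winding angle} $w(\gamma)$ of a walk is the increment of the argument along it. On $\cA_1(r,R)$, set
$$\theta(r,R):=\max\{w(\gamma):\gamma\text{ is an arm of }A(r,R)\}.$$
By reflection, the minimal winding angle has the law of $-\theta(r,R)$, so the orientation of the arms does not matter. Fix $\ell\ge20$ and write $\theta_n:=\theta(\ell,n)$. Throughout, $j\in\{1,2\}$.

\begin{theorem}\label{t1}
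Under $P(\cdot\,|\cA_j(\ell,n))$, as $n\to\infty$,
$$E\theta_n\sim\mu_j\log n,\qquad \Var\theta_n\sim\sigma_j^2\log n,\qquad
\frac{\theta_n-E\theta_n}{\sigma_j\sqrt{\log n}}\to_d N(0,1).$$
For one arm,
$$\mu_1=\frac1{\sqrt3},\qquad \sigma_1^2=\frac{32}9 .$$
For two arms, let $\kappa=2.2978255\ldots$ be the root in $(2,3)$ of $\sqrt3\kappa+4\sin(2\pi\kappa/3)=0$. Then
$$\mu_2=\frac{\pi\,(3\kappa^2-16\sin^2(\pi\kappa/3))}{18+16\sqrt3\,\pi\cos(2\pi\kappa/3)}=1.01637\ldots,$$
and $\sigma_2^2=3.509\ldots$ is given by \eqref{e:const}.
\end{theorem}

Thus the most tightly wound arm of a large cluster has the winding of a logarithmic spiral which meets the radii at exactly $30^\circ$. The constants are derivatives of the following exponents. For $k>0$ and $\lambda\in\mathbb R$, put
\begin{equation}\label{e:sk}
s_k(\lambda):=\frac{k^2-1}{12}-\frac{3\lambda^2}{k^2},\qquad h:=\frac{2\pi\lambda}k,
\end{equation}
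\begin{equation}\label{e:H}
H(k,\lambda):=\frac83\sin\frac{\pi k}3\Big(\sin\frac{\pi k}3\sinh h-\sqrt3\cos\frac{\pi k}3\cosh h\Big)-\frac{e^{2\pi\lambda}-1}{\sinh h}.
\end{equation}
The last fraction is read as $k$ when $\lambda=0$. Note that $H(2,\lambda)=0$ for all $\lambda$.

\begin{theorem}\label{t2}
For every $\lambda\in\mathbb R$,
$$E\big[e^{\lambda\theta_n};\cA_j(\ell,n)\big]=n^{-\xi_j(\lambda)+o(1)},\qquad \xi_j(\lambda):=s_{k_j}(\lambda).$$
Here $k_1=k_1(\lambda)$ is the unique solution in $(1,2)$ of
\begin{equation}\label{e:k1}
\sqrt3\cot\frac{\pi k}3=\tanh\frac{2\pi\lambda}k ,
\end{equation}
and $k_2=k_2(\lambda)$ is the unique zero in $(1,3)$ of the analytic function $k\mapsto H(k,\lambda)/(k-2)$. The functions $\xi_j$ are real analytic, with $\mu_j=-\xi_j'(0)$ and $\sigma_j^2=-\xi_j''(0)$.
\end{theorem}

\begin{remark}
We have $k_1(0)=3/2$ and $k_2(0)=\kappa$, so the case $\lambda=0$ consists of the main theorems of \cite{LSW1} and \cite{NQSZ}. Neither is used in the proof. The function $s_k$ is the exponent predicted for $k$ polychromatic arms weighted by their winding \cite{DB,WW}. Theorem \ref{t2} says that the extremal black arm has this exponent, with a number of arms which is not an integer and depends on $\lambda$.
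\end{remark}

\begin{remark}
For $j=2$, $\theta_n$ is the largest winding of a single arm in a configuration which has two. We do not treat the largest common winding of a disjoint pair of arms, nor the case $j\ge3$.
\end{remark}

\emph{Idea of the proof.} We first prove a min-max formula for $\theta(r,R)$. It shows that $\theta$ is almost additive over scales, and that it can be read from a sequence of exploration paths, each started where the previous one closed a black circuit. The winding of these paths is measured by the radial Loewner driving function, as in \cite{Sch}. The exploration itself comes from \cite{LSW1}, and its use as a renewal process from \cite{NQSZ}. For one arm we are led to an ordinary differential equation. For two arms we must discard the steps in which the origin falls into a fjord, that is, a black region entered through a single site. Their weight is found from a new identity, Lemma \ref{l:fjord}. A fjord may contain the origin, or it may border the white region containing the origin. Resampling the fjords shows that these two contributions are proportional. The second one can be summed over all fjords, and is computed from the reversibility of SLE$_6$.

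Kesten's incipient infinite cluster (IIC) measure \cite{K} is obtained by conditioning on longer and longer arms. In our setting, let $\nu_j$ be the weak limit of $P(\cdot\,|\cA_j(\ell,m))$ as $m\to\infty$. It exists by Lemma \ref{l:couple}.

\begin{corollary}\label{c1}
Theorem \ref{t1} also holds under $\nu_j$. Under $P(\cdot\,|\cA_j(\ell,n))$, the variables $\theta_n/\log n$ satisfy a large deviation principle with speed $\log n$ and rate function $\sup_\lambda\{\lambda x+\xi_j(\lambda)-\xi_j(0)\}$.
\end{corollary}

The letters $c,C$ denote positive constants whose values may vary. All annuli $A(r,R)$ in which arms are considered have $r\ge\ell$ and $R\ge2r$. All circuits surround the origin.

\section{Preliminary results}

We use the RSW theorem and the FKG and BK inequalities freely, together with the following facts.

\begin{enumerate}
\item \textbf{Gluing.} A circuit stays connected when one site is removed. By Menger's theorem, if $A(r,R)$ contains a black circuit, then $\cA_j(r,R)$ holds if and only if there are $j$ disjoint black paths from the circuit to each of the two boundaries. Let $\mathcal U(\rho)$ be the event that $\cA_j(\rho/4,4\rho)$ holds and that $A(\rho/4,\rho/2)$ and $A(2\rho,4\rho)$ contain black circuits. Then $P(\mathcal U(\rho))\ge c$ and, for $4r\le\rho\le R/4$,
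$$\cA_j(r,\rho)\cap\mathcal U(\rho)\cap\cA_j(\rho,R)\subset\cA_j(r,R).$$
In particular, $P(\cA_j(r,R))$ is quasi-multiplicative.

\item \textbf{Scaling limit.} Suppose that lattice domains with marked boundary points converge, uniformly as curves, to a marked Jordan domain. Then crossing probabilities converge to Cardy's formula, and the exploration path converges to chordal SLE$_6$ \cite{Sm,CN2}. The boundary of the unexplored component containing a fixed point converges jointly with the path. Its limit is the boundary of the corresponding component for SLE$_6$, which is a Jordan curve \cite[Section 5]{CN1}. The polychromatic six-arm exponent exceeds $2$ \cite{SW}.

\item \textbf{Properties of SLE$_6$.} Chordal SLE$_6$ is reversible \cite{MS}. Until it separates the origin from its target, it is a time change of radial SLE$_6$ \cite{LSW2}. Its double points and its local cut points have Hausdorff dimension $3/4$ \cite{MWu}, \cite[Example 2.4]{GHM}. By Makarov's theorem \cite{Mak}, they have zero harmonic measure in every simply connected domain.
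\end{enumerate}

For a walk $D$, let $\|D\|$ be the number of its visits to black sites, and put
$$\cost(D):=w(D)+2\pi\|D\|.$$
The next lemma is in the spirit of the duality theorems for curves of prescribed homotopy in \cite{Schr}.

\begin{lemma}\label{l:dual}
On $\cA_1(r,R)$ we have $|\theta(r,R)-\min_D\cost(D)|\le C$, where $D$ ranges over the crossings of $A(r,R)$.
\end{lemma}

\begin{proof}
We work in the universal cover of the annulus, which is a strip. The lifts of an arm $\gamma$ are disjoint, and each separates the strip. A lift of $D$ must therefore meet at least $|w(\gamma)-w(D)|/2\pi-C$ of them, each at a black site. Hence $w(\gamma)\le\cost(D)+C$.

For the converse, define for a site $z$ of the strip
$$f(z):=\min_D\big\{\|D\|-\lfloor\arg D(0)/2\pi\rfloor\big\},$$
where $D$ ranges over walks from the outer boundary to $z$. Counting lifts of an arm as above, we see that $f$ is finite, and that $f(z)=-\arg z/2\pi+O(1)$ on the outer boundary. Increasing $\arg z$ by $2\pi$ decreases $f$ by $1$. If $z$ and $z'$ are neighbors, then $f(z)\le f(z')+1_{\{z\text{ black}\}}$.

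Consider the sites with $f\ge0$ which have a neighbor with $f<0$. They are black, they satisfy $f=0$, and they separate the two ends of the strip. So they contain a path joining the two boundaries. Its translates lie in other level sets of $f$, hence it projects to an arm $\gamma$. It starts at argument $O(1)$ and ends at a site $z$ with $f(z)=0$. The walk attaining $f(z)$ is a crossing of cost $\arg z+O(1)=w(\gamma)+O(1)$.
\end{proof}

Let $N_\rho$ be one plus the maximal number of disjoint black paths of diameter at least $\rho/8$ in $A(\rho/2,4\rho)$. Put $N(r,R):=\sum_{0\le i\le\log_2(R/r)}N_{2^ir}$. Write $P_{r,R}:=P(\cdot\,|\cA_j(r,R))$. The following bound is a variant of one in \cite{Aiz}.

\begin{lemma}\label{l:tail}
We have $P(N_\rho\ge m)\le Ce^{-cm^2}$. The same holds under every $P_{r,R}$.
\end{lemma}

\begin{proof}
Each path counted by $N_\rho$ crosses one of boundedly many fixed rectangles of size $\rho/32\times8\rho$ in the short direction. So we bound the probability of $m$ disjoint black crossings of one rectangle. We may assume that $m$ is large and $m\le C\rho$.

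Cut the rectangle lengthwise into $M=\lfloor c_0m\rfloor$ strips. Cut one long side of each strip into at most $CM$ intervals, each as long as the strip is wide. By RSW, a given interval is joined to the opposite side with probability at most $p<1$. By BK, a strip has $m$ disjoint crossings with probability at most $\binom{m+CM}{m}p^m$, which is less than $p^{m/2}$ if $c_0$ is small. The strips are independent, so we get the bound $p^{mM/2}$. The second claim follows from quasi-multiplicativity.
\end{proof}

\begin{lemma}\label{l:add}
On $\cA_1(r,R)$ we have $|\theta(r,R)|\le CN(r,R)$. If moreover $2r\le t\le R/2$ and $\rho\le t\le2\rho$, then
$$|\theta(r,R)-\theta(r,t)-\theta(t,R)|\le CN_\rho .$$
\end{lemma}

\begin{proof}
Let $\gamma$ be an arm. We claim that its argument differs by at most $CN_\rho$ between any two of its visits to the ring $\{\rho\le|z|\le2\rho\}$. An excursion from the ring changes the argument by at most $2\pi$, since otherwise its lift would meet a translate of itself. At most $N_\rho$ excursions leave $A(\rho/2,4\rho)$. Removing them leaves at most $N_\rho+1$ pieces. A piece of winding $x$ contains $\lfloor|x|/2\pi\rfloor$ disjoint subpaths of diameter at least $\rho$. This proves the claim, and the first assertion follows.

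Now let $\gamma$ be extremal, and cut it at its first and last visits to the circle of radius $t$. The claim gives $\theta(r,R)\le\theta(r,t)+\theta(t,R)+CN_\rho$.

Cut a crossing of minimal cost in the same way. By Lemma \ref{l:dual}, its first and last pieces cost at least $\theta(t,R)-C$ and $\theta(r,t)-C$. Let $D'$ be the middle piece. Each lift of $\gamma$ meets the lifted circle within an interval of length $CN_\rho$. So at least $|w(D')|/2\pi-CN_\rho$ lifts separate the endpoints of $D'$, and $\cost(D')\ge-CN_\rho$. Lemma \ref{l:dual} now gives the reverse inequality.
\end{proof}

The next lemma is the usual coupling by circuits \cite{K,GPS}.

\begin{lemma}\label{l:couple}
Let $re^g\le t\le Re^{-g}$. The measures $P_{r,R}$ and $P(\cdot\,|\cA_j(r,t)\cap\cA_j(t,R))$ can be coupled so that the two configurations agree outside $A(te^{-g},te^g)$ with probability at least $1-Ce^{-cg}$.
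\end{lemma}

\begin{proof}
Sample the two configurations and an unconditioned one, $\omega_0$, site by site with common uniform variables. We condition on increasing events, so a site which is black in $\omega_0$ is black in all three. Explore outward and inward from the circle of radius $t$, until the first black circuit of $\omega_0$ is found on each side. Reveal all sites between these circuits. By RSW, both circuits lie in $A(te^{-g},te^g)$ except with probability $Ce^{-cg}$. By Fact 1, the two conditional laws of the remaining sites then coincide.
\end{proof}

We end this section by studying the equation
\begin{equation}\label{e:ode}
3f''+\Big(\cot\frac\alpha2-6\lambda\Big)f'+(3\lambda^2+s)f=0,\qquad0<\alpha<2\pi .
\end{equation}
Its Frobenius solutions at $0$ are $f_\lambda(\alpha)=1+O(\alpha)$ and $g_\lambda(\alpha)=\alpha^{1/3}(1+O(\alpha))$, where both $O(\alpha)$ terms are power series in $\alpha$. They are entire in $(s,\lambda)$. The substitution $\alpha\mapsto2\pi-\alpha$ changes $\lambda$ into $-\lambda$. So there is a matrix $M_\lambda$, also entire in $(s,\lambda)$, with
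$$\begin{pmatrix}f_\lambda\\g_\lambda\end{pmatrix}(2\pi-x)=e^{2\pi\lambda}M_\lambda\begin{pmatrix}f_{-\lambda}\\g_{-\lambda}\end{pmatrix}(x),\qquad M_\lambda=\begin{pmatrix}a&b\\m&d\end{pmatrix}.$$
For real $s,\lambda$, write $\omega:=\sqrt{1+12(s+\ii\lambda)}=k+3\ii h/\pi$, with $k\ge0$ and $h$ real. If $k>0$, this agrees with \eqref{e:sk} and $s=s_k(\lambda)$, which is increasing in $k$. Put
$$X:=\cos\frac{\pi k}3\cosh h,\qquad Y:=\sin\frac{\pi k}3\sinh h,$$
so that $\cos(\pi\omega/3)=X-\ii Y$. The functions $X$ and $Y/\lambda$ extend to entire functions of $(s,\lambda)$, and $Y/\lambda>0$ for $s<s_3(\lambda)$.

\begin{lemma}\label{l:ode}
We have $a=2X-2Y/\sqrt3$, and $m$ is even in $\lambda$. As a function of $s$, $m$ is positive for $s<s_2(\lambda)$, has a simple zero at $s_2(\lambda)$, and is negative on $(s_2(\lambda),s_3(\lambda)]$. At $s=s_2(\lambda)$,
\begin{equation}\label{e:g2}
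g_\lambda(\alpha)=e^{\lambda\alpha/2}(2\sin(\alpha/2))^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
The Wronskian of $f_\lambda,g_\lambda$ is $\frac13e^{2\lambda\alpha}(2\sin\frac\alpha2)^{-2/3}$, so $\det M_\lambda=-1$. Also $M_\lambda M_{-\lambda}=I$. Hence $m$ is even, $d(\lambda)=-a(-\lambda)$, and $bm=1-a(\lambda)a(-\lambda)$.

If $f$ solves \eqref{e:ode}, then $y=e^{-\lambda\alpha}f$ solves the periodic equation
$$3y''+\cot(\alpha/2)(y'+\lambda y)+sy=0.$$
In the variable $e^{\ii\alpha}$, it has a regular singular point at $0$, with exponents $(1\pm\bar\omega)/6$. So translation by $2\pi$ acts on solutions in the upper half-plane with trace $2e^{\ii\pi/3}(X+\ii Y)$. Continuation from $x>0$ to $-x$ through the upper half-plane turns $f_\lambda$ into $f_{-\lambda}(x)$, and $g_\lambda$ into $e^{\ii\pi/3}g_{-\lambda}(x)$. The same trace is therefore $a+e^{-\ii\pi/3}d$, that is,
$$a(\lambda)-e^{-\ii\pi/3}a(-\lambda)=2e^{\ii\pi/3}(X+\ii Y).$$
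The imaginary part gives $a(-\lambda)=2X+2Y/\sqrt3$. Since $Y$ is odd in $\lambda$, this is the formula for $a$. It follows that
$$bm=\big(1-4\cos^2(\pi k/3)\big)\big(1+\tfrac43\sinh^2h\big).$$
For $s\le s_3(\lambda)$ this vanishes only at $k=1$ and $k=2$, and these zeros are simple. At $k=1$ we have $f_\lambda\equiv1$ and $g_\lambda'>0$, so $b=0$ and $m>0$. At $k=2$, substitution verifies \eqref{e:g2}, so $m=0$.
\end{proof}

\section{Proof of the theorems}

Let $\Omega\ni0$ be a bounded simply connected domain with locally connected boundary. Let $\varphi:\Omega\to\mathbb D$ be conformal, with $\varphi(0)=0$ and $\varphi'(0)=1/\CR(\Omega)>0$. Suppose that a boundary point (prime end) $z$ comes with a real determination of $\arg z$. Its \emph{conformal angle} is $\arg z+\operatorname{Im}\log(\varphi(z)/z)$, where the logarithm is real at $0$. Along a curve, determinations are always chosen by continuity. This definition is compatible with composition of conformal maps.

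Let $\eta$ be a chordal SLE$_6$ in $\mathbb D$ from $1$ to $e^{\ii\alpha}$, with $\arg\eta(0)=0$. Call the arc $\{e^{\ii x}:0<x<\alpha\}$ white and the other arc black. This also gives $\eta$ a white side and a black side. Let $\Omega$ be the component of $\mathbb D\setminus\eta$ containing $0$, and let $T$ be the time at which $\eta$ closes it. Put $\tau:=-\log\CR(\Omega)$, and let $W$ be the conformal angle of $\eta(T)$ in $\Omega$. Let $\cB$ and $\cW$ be the events that $\Omega$ is on the black and on the white side. Define the \textbf{fjord} event $\cF:=\cB\cap\{|\eta(T)|<1\}$, and
$$F_1(\alpha):=E[e^{s\tau+\lambda W};\cB],\qquad F_2(\alpha):=E[e^{s\tau+\lambda W};\cB\setminus\cF].$$

Assume for now that $s<-3\lambda^2$. In the radial parametrization, the driving angle $\zeta_t$ is $\sqrt6$ times a Brownian motion. The conformal length $\alpha_t$ of the white boundary satisfies $d\alpha_t=\cot(\alpha_t/2)\,dt-d\zeta_t$. It reaches $0$ (on $\cB$) or $2\pi$ (on $\cW$) at time $\tau$, and $W=\zeta_\tau$. For a solution $f$ of \eqref{e:ode}, $e^{st+\lambda\zeta_t}f(\alpha_t)$ is a martingale up to time $\tau$, bounded in $L^p$ for some $p>1$. Hence
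\begin{equation}\label{e:uv}
\begin{aligned}
u_\lambda(\alpha)&:=F_1(\alpha)=f_\lambda(\alpha)-\frac amg_\lambda(\alpha),\\
v_\lambda(\alpha)&:=E[e^{s\tau+\lambda W};\cW]=\frac{e^{-2\pi\lambda}}mg_\lambda(\alpha).
\end{aligned}
\end{equation}
By reflection, $v_\lambda(\alpha)=u_{-\lambda}(2\pi-\alpha)$.

On $\cW$, the curve ends with argument $\alpha-2\pi$. The part of $\partial\Omega$ traced by $\eta$ has conformal angles forming an interval $[W,W']$. Define
$$S(\alpha):=E\Big[e^{s\tau}\int_W^{W'}e^{\lambda x}\,dx;\ \cW\Big].$$
Time reversal followed by the reflection $z\mapsto e^{\ii\alpha}\bar z$ preserves the law of $\eta$ and turns $W$ into $\alpha-2\pi-W'$. Therefore
\begin{equation}\label{e:S}
S(\alpha)=\frac{e^{\lambda(\alpha-2\pi)}v_{-\lambda}(\alpha)-v_\lambda(\alpha)}\lambda=\frac{e^{\lambda\alpha}g_{-\lambda}(\alpha)-e^{-2\pi\lambda}g_\lambda(\alpha)}{\lambda m}.
\end{equation}
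Here and below, the case $\lambda=0$ is understood by continuity.

\begin{lemma}\label{l:fjord}
For $s<-3\lambda^2$ and all $\alpha\in(0,2\pi)$,
$$E[e^{s\tau+\lambda W};\cF]=\frac{\sqrt3\,\lambda e^{2\pi\lambda}}{4Y}\,S(\alpha).$$
\end{lemma}

\begin{proof}
Denote the constant on the right by $\chi$. By \eqref{e:uv}, \eqref{e:S} and Lemma \ref{l:ode}, as $x\downarrow0$,
$$u_\lambda(2\pi-x)\sim\frac{e^{2\pi\lambda}}mx^{1/3},\qquad
S(2\pi-x)\sim\frac{a(-\lambda)-a(\lambda)}{\lambda m}x^{1/3}=\frac{4Y}{\sqrt3\lambda m}x^{1/3}.$$
Thus
\begin{equation}\label{e:ratio}
u_\lambda(\alpha)/S(\alpha)\to\chi\qquad\text{as }\alpha\uparrow2\pi .
\end{equation}
We extend this to every $\alpha$ by cutting $\eta$ into pieces whose black boundary arcs are small.

Parametrize $\eta$ by chordal capacity. Consider the component of $\mathbb D\setminus\eta[0,t]$ in which the curve continues. Let $\partial_t$ be the part of its boundary formed by the black side of $\eta[0,t]$. Let $t^+\ge t$ be the last time at which $\eta$ touches $\partial_t$, and set $0^+=0$. The curve touches the black boundary in order, moving toward its target. So $t<t'<t^+$ implies $(t')^+=t^+$.

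For $\delta$ a negative power of $2$, put $t_i=i\delta$. Call $i\ge1$ \emph{selected} if $t_{i-1}^+<t_i$. Almost surely, the intervals $(t_i,t_i^+]$ with $i$ selected are disjoint, and their union is the union of all the $(t_i,t_i^+]$. As $\delta\downarrow0$, this union increases to a set $J$. It has two properties.

\emph{(a) We have $\cF=\cB\cap\{T\in J\}$.} On $\cF$, the curve touches $\partial_t$ at time $T$ for all $t<T$ close to $T$, so $T\in J$. Conversely, during $(t,t^+]$ the curve does not touch the black arc of the unit circle, because this would cut off all of $\partial_t$.

\emph{(b) On $\cW$, almost every $x\in[W,W']$ is traced at a time in $J$.} Suppose that $x$ is traced at a time $t\notin J$, $t<T$. After time $t$, the curve never touches the black side of $\eta[0,t)$. During $(t,T)$ it does not touch the white side, since this would hide $x$ from the origin. So $\eta(t)$ is a local cut point or a double point. These have zero harmonic measure, by Fact 3.

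Now condition on $\eta[0,t_i]$, and run the reversal of the remaining curve until it first hits $\partial_{t_i}$. This reveals $\eta[t_i^+,\infty]$. It also determines whether $i$ is selected, which happens exactly when the point hit is not in $\partial_{t_{i-1}}$. By reversibility and the Markov property, the conditional law of $\eta[t_i,t_i^+]$ is that of an SLE$_6$ in the remaining domain $\Omega^i$. If $i$ is selected, the black arc of $\Omega^i$ is contained in $\eta[t_{i-1},t_i]$.

When $0\in\Omega^i$, let $\alpha^i$ be the conformal length of the white arc of $\Omega^i$, let $x^i$ be the conformal angle of $\eta(t_i)$ in $\Omega^i$, and put $Z_i:=\CR(\Omega^i)^{-s}e^{\lambda x^i}$. Fix $\beta>0$. Let $I$ be the set of selected $i$ with $0\in\Omega^i$ and $\alpha^i>2\pi-\beta$, and put $J_I:=\bigcup_{i\in I}(t_i,t_i^+]$. Taking conditional expectations term by term gives
\begin{align*}
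E\big[e^{s\tau+\lambda W};\cB,\ T\in J_I\big]&=E\sum_{i\in I}Z_i\,u_\lambda(\alpha^i),\\
E\Big[e^{s\tau}\int_W^{W'}e^{\lambda x}1_{\{x\text{ traced during }J_I\}}\,dx;\ \cW\Big]&=E\sum_{i\in I}Z_i\,S(\alpha^i).
\end{align*}
By \eqref{e:ratio}, the ratio of the right-hand sides tends to $\chi$ as $\beta\downarrow0$, uniformly in $\delta$.

Let $\delta\downarrow0$ with $\beta$ fixed. A piece with $0\notin\Omega^i$ traces no arc of $\partial\Omega$. The curve is uniformly continuous and stays at positive distance from $0$. So by Beurling's estimate, for small $\delta$, every selected $i$ with $0\in\Omega^i$ belongs to $I$. By (a), (b) and dominated convergence, the left-hand sides tend to $E[e^{s\tau+\lambda W};\cF]$ and $S(\alpha)$. Finally let $\beta\downarrow0$.
\end{proof}

\begin{lemma}\label{l:root}
The numbers $k_j(\lambda)$ of Theorem \ref{t2} are well defined, and $\xi_j$ is real analytic. For $\lambda$ in a compact set and $\varepsilon$ small, there is $s=s^\varepsilon(\lambda)$ with $F_j(\varepsilon)=1$. As $\varepsilon\downarrow0$, $s^\varepsilon\to\xi_j$ uniformly on the compact set, and $\partial_s^2F_j(\varepsilon)/\partial_sF_j(\varepsilon)$ stays bounded at $s=s^\varepsilon$.
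\end{lemma}

\begin{proof}
For $s<-3\lambda^2$, Lemma \ref{l:fjord} gives
\begin{equation}\label{e:F2}
F_2(\alpha)=f_\lambda(\alpha)-\frac1m\Big[a\,g_\lambda(\alpha)+\frac{\sqrt3}{4Y}\big(e^{\lambda(\alpha+2\pi)}g_{-\lambda}(\alpha)-g_\lambda(\alpha)\big)\Big].
\end{equation}
Put
$$\Psi_1:=\frac am,\qquad\Psi_2:=\frac1m\Big[a+\frac{\sqrt3(e^{2\pi\lambda}-1)}{4Y}\Big]=-\frac{\sqrt3\,H(k,\lambda)}{4m\sin(\pi k/3)}.$$
At $s=s_2(\lambda)$ we have $e^{\lambda\alpha}g_{-\lambda}=g_\lambda$ by \eqref{e:g2}, and $H(2,\lambda)=0$. So the bracket in \eqref{e:F2} vanishes there for every $\alpha$, and cancels the simple zero of $m$. Hence $\Psi_j$ and the formula for $F_j$ are analytic in the region $s<s_{j+1}(\lambda)$.

The Laplace transform of a positive measure is singular at the endpoint of its interval of convergence. Therefore the expectation $F_j$ is finite and equal to its formula throughout this region. There we have
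\begin{equation}\label{e:exp}
F_j(\varepsilon)=1-\Psi_j\,\varepsilon^{1/3}+O(\varepsilon),
\end{equation}
locally uniformly, also for nearby complex $s$. (Near $s_2(\lambda)$, use Cauchy's formula.)

At $k=1$ we have $a=e^{-h}$, so $\Psi_1$ and $\Psi_2$ are positive. At $k=2$ we have $a=-e^h$, so $\Psi_1\to-\infty$ as $k\uparrow2$. As $k\uparrow3$ we have $Y/\lambda\downarrow0$ and $m<0$, so $\Psi_2\to-\infty$.

By \eqref{e:exp}, $-\Psi_j$ is a limit of increasing convex functions of $s$. It is analytic and not constant, so $\partial_s\Psi_j<0$. Thus $\Psi_j$ has exactly one zero. This zero is simple and has $1<k<j+1$. The equation $a=0$ is \eqref{e:k1}, and the zeros of $\Psi_2$ with $1<k<3$ are those of $H/(k-2)$. So the zero is $\xi_j(\lambda)$. The other assertions follow from the implicit function theorem and from \eqref{e:exp}, which may be differentiated in $s$.
\end{proof}

We return to the lattice and define an exploration of $B(R)$ with a parameter $\varepsilon>0$. Let $\Omega_0$ be the union of the hexagons with centers in $B(R)$. Let $\Gamma_0$ be the circuit of hexagons around it, regarded as black. Let $p_0$ be a point of $\partial\Omega_0$ near $R$ where two hexagons of $\Gamma_0$ meet.

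Suppose that we have an unexplored domain $\Omega_i\ni0$, bounded by a black circuit $\Gamma_i$, and a marked point $p_i\in\partial\Omega_i$. Take the arc of $\Gamma_i$ which starts at $p_i$, runs counterclockwise, and has conformal length as close to $\varepsilon$ as possible. Call it the \emph{wall}, and paint it white for the duration of the step. Run the exploration path from $p_i$ to the other end of the wall. Let $\Omega_{i+1}$ be the unexplored component containing $0$, and let $\Gamma_{i+1}$ be its boundary circuit.

The step is \emph{$1$-good} if $\Omega_{i+1}$ exists and lies on the black side. It is \emph{$2$-good} if in addition $\Gamma_{i+1}$ and $\Gamma_i$ share at least two hexagons. We stop at the first step which is not $j$-good. After a good step, $\Gamma_{i+1}$ consists, in counterclockwise order, of an arc of $\Gamma_i$ (possibly empty) followed by new hexagons in their order of discovery. Let $p_{i+1}$ be the point of $\partial\Omega_{i+1}$ where the last hexagon of this list meets the first.

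Determine $\arg p_i$ by following the exploration paths from $\arg p_0\approx0$. Let $W_i$ be the conformal angle of $p_i$ in $\Omega_i$, and put $\tau_i:=\log(R/\CR(\Omega_i))$.

Let $R\to\infty$ with $\varepsilon$ fixed, rescale by $R$, and apply Fact 2 step after step. The order in which a path visits the boundary of a component passes to the limit, so the points $p_i$ converge along with the domains. The conformal maps converge uniformly, by Rad\'o's theorem. Hence the increments of $(\tau_i,W_i)$ converge jointly in law to independent copies of $(\tau,W)$ with $\alpha=\varepsilon$. The events of being $1$-good and $2$-good converge to $\cB$ and $\cB\setminus\cF$.

We need one more property of a step which is not $j$-good. With probability tending to one, it produces a \emph{barrier}. This is a closed walk winding around $0$, made of hexagons on the white side of the path and of at most $j-1$ new black hexagons adjacent to them. On $\cW$, we take $\Gamma_{i+1}$. On $\cF$, two strands of the path come within distance $o(R)$ of each other near the closing point, with their black sides facing. If these sides had no common hexagon nearby, there would be four disjoint black arms and two white arms around that point. Since the six-arm exponent exceeds $2$, this has vanishing probability. The white side between the two visits to a common hexagon, together with that hexagon, is a barrier.

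\begin{lemma}\label{l:read}
Suppose that the first $i$ steps are $1$-good. Let $z$ be a hexagon of $\Gamma_i$ closest to $0$, with $2\ell\le|z|\le R/2$, and let $\rho$ be just below $|z|$. Then $\cA_1(\rho,R)$ holds and $|\theta(\rho,R)-W_i|\le C$.
\end{lemma}

\begin{proof}
For $y\in\Gamma_i$, let $w_i(y)$ be the determination of $\arg y$ obtained by going clockwise along $\Gamma_i$ from $p_i$ to $y$. We prove two statements by induction on $i$.
\begin{enumerate}
\item[(i)] There is a black path which starts on $\Gamma_0$, avoids $\Omega_i$, and ends by running once counterclockwise around $\Gamma_i$, from $p_i$ to $p_i$. Its argument at $y\in\Gamma_i$ is $w_i(y)$, and its arguments on $\Gamma_0$ are given by $w_0$.
\item[(ii)] For each $y\in\Gamma_i$ there is a walk $D_y$ to $y$ which avoids $\Omega_i$, meets $\Gamma_0$ only at its starting point, and satisfies $\cost(D_y)\le w_i(y)+C_0$.
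\end{enumerate}
For $i=0$, take $\Gamma_0$ in (i) and $D_y=(y)$ in (ii). This fixes $C_0$.

Consider step $i+1$. Before the last hexagon of $\Gamma_{i+1}$ is discovered, the black side cannot close a circuit around $0$, because the exploration could not enter it afterwards. The white side never closes such a circuit, because $\Omega_{i+1}$ is on the black side. Hence $w_{i+1}=w_i$ on inherited hexagons. On new hexagons, $w_{i+1}$ is the argument obtained by following the exploration path to the time of their discovery.

For (i), follow the old path and then the black side of the exploration, until reaching the first hexagon of $\Gamma_{i+1}$. Erase the loops, none of which winds around $0$. Then go around $\Gamma_{i+1}$.

For (ii), only new hexagons $y$ matter. Let $y'$ be the last wall hexagon on the white side before $y$ is discovered. The white side provides a walk from $y'$ to $y$ whose intermediate sites are truly white. The exploration starts with the argument of the \emph{end} of the turn around $\Gamma_i$, while the wall is at the \emph{beginning} of that turn. So this walk has winding $w_{i+1}(y)-w_i(y')-2\pi$. Appending it to $D_{y'}$ adds one black site. The cost thus increases by exactly $w_{i+1}(y)-w_i(y')$, which proves (ii).

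By (i), $A(\rho,R)$ has an arm of winding $w_i(z)+O(1)$. By (ii) and Lemma \ref{l:dual}, no arm has winding more than $w_i(z)+C$. So $\theta(\rho,R)=w_i(z)+O(1)$.

The conformal angle of $z$ is within $2\pi$ of $W_i$. It remains to bound $\operatorname{Im}\log(\varphi(x)/x)$ at a point $x\in\partial\Omega_i$ closest to $0$. On the segment $[0,(1-\delta)x]$, it is bounded by Koebe's distortion theorem. By Beurling's estimate, the rest of $[0,x]$ has an image of diameter at most $1/2$, if $\delta$ is a small absolute constant. Since this image ends on the unit circle, its winding is bounded.
\end{proof}

\begin{proposition}\label{p:ann}
For every $\Lambda>0$ there is $C$ with the following property. For every $L_1$, if $R\ge R_0(L_1)$, $C\le L\le L_1$, $r=Re^{-L}$ and $|\lambda|\le\Lambda$, then
\begin{equation}\label{e:ann}
\Big|\log E\big[e^{\lambda\theta(r,R)};\cA_j(r,R)\big]+\xi_j(\lambda)L\Big|\le C(1+|\lambda|\sqrt L).
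\end{equation}
\end{proposition}

\begin{proof}
We begin with a way of discarding local errors. Suppose that $|U-V|\le Z$ on an event $\mathcal E$, where $Ee^{xZ}\le Ce^{Cx^2}$ for all $x\ge0$. H\"older's inequality with $p=1+|\lambda|/\sqrt L\le2$ gives
\begin{equation}\label{e:hold}
\log E[e^{\lambda U};\mathcal E]\le p^{-1}\log E[e^{p\lambda V};\mathcal E]+C(1+|\lambda|\sqrt L).
\end{equation}
The same holds with $U$ and $V$ exchanged and $\lambda$ replaced by $\lambda/p$. Since $\xi_j$ is smooth, each of the two bounds in \eqref{e:ann} passes from $(V,\mathcal E)$ to $(U,\mathcal E)$, at the price of halving the range of $\lambda$. We call this a \emph{transfer}. By Lemma \ref{l:tail}, $Z$ may be a bounded sum of variables $CN_\rho$.

Let $K\ge200$ be a constant to be chosen. Let $i_*$ be the first $i$ with $\CR(\Omega_i)\le Kr$. Let $\cG$ be the event that this index is reached through $j$-good steps and that $\CR(\Omega_{i_*})\ge16r$. By Koebe's theorem and Lemmas \ref{l:read} and \ref{l:add}, on $\cG\cap\cA_j(r,R)$,
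\begin{equation}\label{e:close}
|W_{i_*}-\theta(r,R)|+|\theta(40r,R)-\theta(r,R)|\le CN(r,2Kr).
\end{equation}

\emph{Step 1: the renewal estimate.} We claim that for $|\lambda|\le4\Lambda$, $\varepsilon$ small depending on $L_1$, and $R$ large,
\begin{equation}\label{e:ren}
c\,e^{-\xi_j(\lambda)L}\le E[e^{\lambda W_{i_*}};\cG]\le Ce^{-\xi_j(\lambda)L}.
\end{equation}
On $\cG$ we have $|W_{i_*}|\le CN(r,R)$, which gives uniform integrability as $R\to\infty$. The number of good steps is tight, and the law of $\tau$ has no atoms. So it suffices to prove \eqref{e:ren} for the limiting random walk. The convergence is uniform for $L$ and $\lambda$ in compact sets.

Weight the law of one step by $e^{s^\varepsilon\tau+\lambda W}1_{\{j\text{-good}\}}$. By Lemma \ref{l:root} this is a probability law $Q$, and $Q[\tau^2]/Q[\tau]$ is bounded uniformly in $\varepsilon$. The index $i_*$ is the first passage time of $\tau_i$ over $L-\log K$. By Lorden's inequality \cite{Lor}, the mean overshoot under $Q$ is at most $Q[\tau^2]/Q[\tau]$. So for $K$ large, depending only on $\Lambda$,
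$$E[e^{s^\varepsilon\tau_{i_*}+\lambda W_{i_*}};\cG]=Q(\tau_{i_*}\le L-\log16)\in[1/2,1].$$
On $\cG$ we have $|\tau_{i_*}-L|\le\log K$. Choosing $\varepsilon$ with $|s^\varepsilon-\xi_j|L_1\le1$ proves \eqref{e:ren}.

\emph{Step 2: the lower bound.} On $\cG$, the domain $\Omega_{i_*}$ is unexplored and contains $B(3r)$. Its complement is connected and unbounded, and meets $B(Kr)$. Resample the sites outside $\Omega_{i_*}$. With probability at least $c$, there are two disjoint black circuits in $A(2Kr,4Kr)$ and two disjoint arms in $A(r,4Kr)$. By Menger's theorem, there are then two disjoint black paths in $\Omega_{i_*}$ from $B(r)$ to distinct hexagons of $\Gamma_{i_*}$.

The circuit $\Gamma_{i_*}$ is joined to $\Gamma_0$ by a black path. For $j=2$, the union of $\Gamma_0,\ldots,\Gamma_{i_*}$ is $2$-connected, since consecutive circuits share two sites. So on $\cG$, the event $\cA_j(r,R)$ has conditional probability at least $c$ given the exploration. Now \eqref{e:ren}, \eqref{e:close} and a transfer give the lower bound in \eqref{e:ann}.

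\emph{Step 3: the upper bound.} Let $\cC$ be the event that $A(20r,40r)$ contains a black circuit. We claim that
\begin{equation}\label{e:bad}
\limsup_{R\to\infty}P\big(\cA_j(r,R)\cap\cC\setminus\cG\big)\le C\varepsilon^{1/3}.
\end{equation}
Assume $\cA_j(r,R)\cap\cC$, and consider a step performed in a domain $\Omega_i$ with $\CR(\Omega_i)>Kr$. The circuit lies inside $\Omega_i$. The white side of the path is connected to the wall, so it stays outside the circuit. Hence $\Omega_{i+1}\supset B(19r)$. Thus $\cG$ can fail only through a step which is not $j$-good, and the barrier of that step surrounds $B(r)$.

Follow the $j$ arms from their last visits to $\Gamma_i$; for $i=0$, extend them to $\Gamma_0$. Each must meet the barrier, and at most $j-1$ can do so away from the wall. So $\Omega_i$ contains a black path from the wall to $B(r)$. Map $\Omega_i$ onto $\mathbb D$, fixing $0$ and sending $p_i$ to $1$. Then this black path joins the wall to the arc $\{|z-1|=1/2\}$. Since the barrier winds around $0$, a white path joins the wall to this arc too.

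By Cardy's formula, each of these two events has limiting conditional probability at most $C\varepsilon^{1/3}$. By FKG, they occur together with limiting probability at most $C\varepsilon^{2/3}$. By \eqref{e:uv} with $s=\lambda=0$ (obtained by continuity), each step falls on the white side with limiting probability at least $c\varepsilon^{1/3}$. So the limiting expected number of steps is at most $C\varepsilon^{-1/3}$, and \eqref{e:bad} follows.

The variable $\theta(40r,R)$ depends only on sites outside $B(40r)$. Applying FKG conditionally on these sites gives
$$E[e^{\lambda\theta(40r,R)};\cA_j(r,R)]\le C\,E[e^{\lambda\theta(40r,R)};\cA_j(r,R)\cap\cC].$$
We split the right-hand side according to $\cG$. The part on $\cG$ satisfies the desired upper bound, by \eqref{e:ren}, \eqref{e:close} and a transfer. By Cauchy--Schwarz, Lemmas \ref{l:tail} and \ref{l:add}, and \eqref{e:bad}, the other part is at most $C(L_1)\varepsilon^{1/6}$ for large $R$. This is negligible when $\varepsilon$ is small. A last transfer, from $\theta(40r,R)$ to $\theta(r,R)$, completes the proof.
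\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix $\lambda$ and a large $L$. Choose radii $\ell=r_0<\cdots<r_M=n$ with $\log(r_{i+1}/r_i)\in[L,2L]$, and put $\cA^i:=\cA_j(r_i,r_{i+1})$. Let $\theta^i:=\theta(4r_i,r_{i+1}/4)$. By Proposition \ref{p:ann} and a transfer, $(\theta^i,\cA^i)$ satisfies \eqref{e:ann} for all but boundedly many $i$. The remaining blocks contribute bounded factors below.

By Lemma \ref{l:add}, on $\cA_j(\ell,n)$ the difference $|\theta_n-\sum_i\theta^i|$ is at most a sum of $M+1$ independent variables with uniformly Gaussian tails, one for each radius $r_i$. So \eqref{e:hold} and its reverse apply to $\theta_n$ and $\sum_i\theta^i$, with the error multiplied by $M+1$. Moreover, for every $\lambda'$,
$$c^M\prod_iE[e^{\lambda'\theta^i};\cA^i]\le E\big[e^{\lambda'\sum_i\theta^i};\cA_j(\ell,n)\big]\le\prod_iE[e^{\lambda'\theta^i};\cA^i].$$
The upper bound is independence. For the lower bound, condition on the annuli $A(4r_i,r_{i+1}/4)$, and use FKG to add the gluing events $\mathcal U(r_i)$. It follows that
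$$\limsup_{n\to\infty}\Big|\frac{\log E[e^{\lambda\theta_n};\cA_j(\ell,n)]}{\log n}+\xi_j(\lambda)\Big|\le\frac C{\sqrt L}.$$
Letting $L\to\infty$ gives the exponent.

It remains to compute the derivatives at $0$. Expand the root in the variable $h$, as $k_j=\kappa_0+\kappa_1h+\kappa_2h^2+O(h^3)$. Since $\lambda=kh/2\pi$ and $s=(k^2-1-9h^2/\pi^2)/12$, we get
\begin{equation}\label{e:const}
\begin{aligned}
\mu_j&=-\xi_j'(0)=-\frac{\pi\kappa_1}3,\\
\sigma_j^2&=-\xi_j''(0)=\frac{2\pi^2}{3\kappa_0^2}\Big(\kappa_1^2-2\kappa_0\kappa_2+\frac9{\pi^2}\Big).
\end{aligned}
\end{equation}
For $j=1$, \eqref{e:k1} reads $k=\frac32-\frac3\pi\arctan(\tanh h/\sqrt3)$. So $(\kappa_0,\kappa_1,\kappa_2)=(3/2,-\sqrt3/\pi,0)$, which gives $1/\sqrt3$ and $32/9$.

For $j=2$ we have $H=H_0+H_1h+H_2h^2+O(h^3)$, where
\begin{gather*}
H_0=-k-\tfrac4{\sqrt3}\sin\tfrac{2\pi k}3,\qquad H_1=\tfrac83\sin^2\tfrac{\pi k}3-\tfrac{k^2}2,\\
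H_2=-\tfrac2{\sqrt3}\sin\tfrac{2\pi k}3-\tfrac{k^3-k}6 .
\end{gather*}
Hence $\kappa_0=\kappa$. Evaluating these functions at $\kappa$,
$$\kappa_1=-\frac{H_1}{H_0'}=-0.97056\ldots,\qquad\kappa_2=-\frac{H_2+H_1'\kappa_1+\frac12H_0''\kappa_1^2}{H_0'}=-0.20937\ldots$$
This gives the stated values of $\mu_2$ and $\sigma_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For an interval $I=[\log r,\log R]$, let $\Theta_I$ have the law of $\theta(r,R)$ under $P_{r,R}$. By Lemmas \ref{l:tail} and \ref{l:add}, $\|\Theta_I\|_4\le C|I|$.

Let $I$ be long, with halves $I',I''$. Apply Lemma \ref{l:couple} at the midpoint, with $g$ a large multiple of $\log|I|$. When the coupling succeeds, Lemma \ref{l:add} bounds the error by a sum of $O(g)$ variables $CN_\rho$. When it fails, we use Cauchy--Schwarz. This gives a coupling in which $\Theta_{I'}$ and $\Theta_{I''}$ are independent and
$$\|\Theta_I-\Theta_{I'}-\Theta_{I''}\|_2\le C\log|I|.$$

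Keep halving until the pieces $I_1,\ldots,I_M$ have length in $[L,2L)$. Let $d_2$ be the quadratic Wasserstein distance, and let a bar denote centering. For centered variables, $d_2^2$ is subadditive under independent sums. Summing the errors over the levels of the subdivision gives
\begin{equation}\label{e:W2}
\begin{aligned}
d_2\Big(\bar\Theta_I,\sum_i\bar\Theta_{I_i}\Big)&\le C\sqrt{|I|}\,\frac{\log L}{\sqrt L},\\
\Big|E\Theta_I-\sum_iE\Theta_{I_i}\Big|&\le C|I|\frac{\log L}L,
\end{aligned}
\end{equation}
where the $\Theta_{I_i}$ are independent. In particular, $\Var\Theta_I\le C|I|$. Apply Lyapunov's theorem to the sum with $L$ fixed, and then let $L\to\infty$. We conclude that along any sequence of intervals,
\begin{equation}\label{e:gauss}
|I|\to\infty,\quad\frac{\Var\Theta_I}{|I|}\to v\qquad\Longrightarrow\qquad\frac{\bar\Theta_I}{\sqrt{|I|}}\to_dN(0,v).
\end{equation}

To identify the constants, take any sequence of intervals with $|I|=L\to\infty$ and $R\ge R_0(L)$. Put $V:=(\Theta_I-\mu_jL)/\sqrt L$. Use \eqref{e:ann} with $\Lambda=1$, at $\lambda=x/\sqrt L$ and at $\lambda=0$. For each real $x$ this gives
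$$\limsup\big|\log Ee^{xV}-\sigma_j^2x^2/2\big|\le C(1+|x|),$$
with $C$ independent of $x$. So all exponential moments of $V$ are bounded along the sequence, and $E\Theta_I/L\to\mu_j$. By \eqref{e:gauss}, every subsequential limit of $V$ is Gaussian. Letting $x\to\infty$ in the display shows that its variance is $\sigma_j^2$. Hence $\Var\Theta_I/L\to\sigma_j^2$.

Finally, apply \eqref{e:W2} to $I=[\log\ell,\log n]$ with $L$ large and fixed. All but boundedly many pieces have outer radius at least $R_0(2L)$. For these pieces, the mean and the variance per unit length are as close as we wish to $\mu_j$ and $\sigma_j^2$, provided $L$ is large. Letting $n\to\infty$ and then $L\to\infty$ gives the asymptotics of $E\theta_n$ and $\Var\theta_n$. The central limit theorem follows from \eqref{e:gauss}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Let $g$ be a large multiple of $\log\log n$, and let $m\ge n$. Apply Lemma \ref{l:couple} with $t=ne^{-g}$, once for $R=n$ and once for $R=m$. This couples $P_{\ell,n}$ and $P_{\ell,m}$ so that they agree in $B(ne^{-2g})$ with probability at least $1-Ce^{-cg}$. By Lemmas \ref{l:tail} and \ref{l:add}, the two copies of $\theta_n$ differ by $O(\log\log n)$ in $L^2$, uniformly in $m$. Letting $m\to\infty$ transfers Theorem \ref{t1} to $\nu_j$.

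By Theorem \ref{t2}, the limiting logarithmic moment generating function of $\theta_n$ under $P_{\ell,n}$ is $\xi_j(0)-\xi_j(\lambda)$. It is finite and differentiable on $\mathbb R$, so the G\"artner--Ellis theorem gives the large deviation principle.
\end{proof}

\end{document}
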